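\documentclass[a4paper,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\mem}{{\ni}}
\newcommand{\hs}{\heartsuit}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\El}{\textsf{Eloise}}
\newcommand{\Ab}{\textsf{Abelard}}
\newcommand{\Bu}{\textsf{Builder}}
\newcommand{\Se}{\textsf{Separator}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\myparagraph}[1]{\medskip\par\noindent\textbf{#1}\hspace{6pt}}

\begin{document}

\title{Deciding the Alternation Hierarchy\\ of the Monotone $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

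\begin{abstract}
  The alternation-free fragment of the monotone $\mu$-calculus is known to
  admit reasoning in NP. We show that one can decide whether a given formula
  is equivalent to one in this fragment, and indeed that \emph{every} level of
  the fixpoint alternation hierarchy is decidable, in exponential time. The
  result covers separability as well as definability, allows global
  assumptions, and applies in particular to formulae of game logic. We also
  show that a formula has an alternation-free equivalent iff its finitely
  branching models form a Borel set. The results follow from a
  characterization of separability by a finite game on pairs of subformulae.
\end{abstract}

\section{Introduction}

The \emph{monotone $\mu$-calculus}~\cite{ESV15} is the fixpoint logic of
modalities about which nothing is assumed except monotonicity. It is
interpreted over neighbourhood models, where a modality describes one round of
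a game: one player picks a set of states, and the other picks an element of
that set. The logic contains concurrent propositional dynamic
logic~\cite{Peleg87} and Parikh's game logic~\cite{Parikh85}. It is also the
language of symbolic algorithms for two-player games, with the diamond in the
role of the controllable predecessor operator~\cite{AHM01}.

The principal measure of the complexity of a fixpoint formula is the number of
alternations between mutually dependent least and greatest fixpoints. Hausmann
and Schr\"oder~\cite{HS20} show that for monotone formulae without such
alternation, satisfiability is in NP, even under global assumptions.
Alternation cannot be avoided in general. The alternation hierarchy is strict
already over Kripke models~\cite{Bradfield98,Arnold99}, and game logic is not
contained in any of its levels~\cite{Berwanger03}. One therefore wants to know
how much alternation a given \emph{property} needs, regardless of how it is
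written.

For the relational $\mu$-calculus and for tree automata, this is the
long-standing \emph{index problem}. We know of no decision procedure for the
whole alternation hierarchy in that setting. Procedures are available for the
fixpoint-free fragment~\cite{Otto99}, for the first level~\cite{KW02}, and for
low levels when the input has B\"uchi type~\cite{CKLV13,SW16,LQ17}. All levels
can be decided when the input is a game automaton~\cite{FMS16}, a
generalization of deterministic automata whose languages are not closed under
union or intersection.

In the present paper, we solve the index problem for the full monotone
$\mu$-calculus. Let $\K$ be any of the classes $\Sigma_d$ and $\Pi_d$, or the
class of formulae of alternation depth at most~$d$. We prove the following.
\begin{itemize}
\item It is decidable in \ExpTime{} whether a formula is equivalent to one
  in~$\K$, and more generally whether two formulae are separated by one
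  in~$\K$, also under a global assumption. Equivalent formulae with the least
  possible alternation are computable (Corollary~\ref{cor:decide}).
\item Splitting the monotone modalities into pairs of relational ones never
  helps to save alternation. Hence the index problem of the relational
  $\mu$-calculus is decidable on a fragment that is closed under all Boolean
  and fixpoint operators and is not contained in any level
  (Corollary~\ref{cor:relational}).
\item A property that is expressible both in $\Sigma_{d+1}$ and in $\Pi_{d+1}$
  is expressible with alternation depth~$d$ (Theorem~\ref{thm:ambiguous}).
  This fails at the higher levels of the relational
  $\mu$-calculus~\cite{SA05}.
\item A formula has an alternation-free equivalent iff it defines a Borel set
  of finitely branching models (Theorem~\ref{thm:borel}). This is the monotone
  version of the conjecture, going back to Skurczy\'nski~\cite{Skurczynski93},
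  that regular tree languages are weakly definable whenever they are Borel
  (see~\cite{NW03,SW16} for special cases).
\end{itemize}

Our starting point is the observation, due to Vardi~\cite{Vardi89} and central
to~\cite{HS20}, that monotone modal formulae conflict only in pairs. We define
a game in which one player selects such conflicts and, while doing so,
announces the priorities of a prospective separator. Separators have been read
off from strategies by Santocanale and Arnold~\cite{SA05}, and games in which a
player announces priorities are used by Clemente and Skrzypczak~\cite{CS21} to
decide separability by deterministic and game automata. Over trees, games of
this kind do not capture unrestricted alternating separators, which can inspect
the future before committing to a priority. The main new point is that over
neighbourhood models they do: from a winning strategy of the opponent, we
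obtain an encoding of \emph{arbitrary} parity games of the given level into
models of the two formulae. A diagonal argument in the style of
Arnold~\cite{Arnold99} then rules out every separator of that level.

\myparagraph{Organization} Section~\ref{sec:prelim} fixes notation for games,
and Section~\ref{sec:logic} presents the logic and its alternation hierarchy.
In Section~\ref{sec:tracking}, we show how to track formulae from one modal
step to the next. The separation game is introduced in
Section~\ref{sec:games}, and the model construction is carried out in
Section~\ref{sec:models}. Section~\ref{sec:main} contains the main results.

\section{Notation and Preliminaries}\label{sec:prelim}

For an infinite sequence $\pi$ over a finite set of natural numbers,
$\Inf(\pi)$ is the set of numbers that appear in $\pi$ infinitely often. We
call $\pi$ \emph{even} or \emph{odd} according to the parity of
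$\max\Inf(\pi)$.

\myparagraph{Parity Games} We present a \emph{parity game} as a triple
$G=(V,E,c)$, where $V$ is a possibly infinite set of nodes,
$E(v)\subseteq\Pow(V)$ for $v\in V$, and the \emph{colouring}
$c\colon V\to\mathbb N$ has finite range. At a node~$v$, \El{} picks a set
$Z\in E(v)$, and \Ab{} then picks the next node from~$Z$. A player who cannot
move loses. An infinite play is won by \El{} iff its sequence of colours is
even. We write $\win(G)$ for the set of nodes from which \El{} has a winning
strategy. A \emph{path} in $G$ is a sequence $v_0,v_1,\dots$ such that
$v_{t+1}\in\bigcup E(v_t)$ for all~$t$. The sets that \Ab{} can enforce are
\[
  E^\partial(v)=\{Z\subseteq\textstyle\bigcup E(v)\mid
  Z\cap Z'\neq\emptyset\text{ for all }Z'\in E(v)\}.
\]
We use history-free determinacy in the following form. For $v\notin\win(G)$,
the set $Z_v$ collects \Ab's replies to all moves of \El{} at~$v$.

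\begin{lemma}[\cite{EJ91,Zielonka98}]\label{lem:det}
  In every parity game, there are sets $Z_v\subseteq V$, for $v\in V$, such
  that
  \begin{enumerate}
  \item if $v\in\win(G)$, then $Z_v\in E(v)$ and $Z_v\subseteq\win(G)$;
  \item if $v\notin\win(G)$, then $Z_v\in E^\partial(v)$ and
    $Z_v\cap\win(G)=\emptyset$;
  \item if $v_{t+1}\in Z_{v_t}$ for all $t\in\mathbb N$, then
    $c(v_0),c(v_1),\dots$ is even iff $v_0\in\win(G)$.
  \end{enumerate}
\end{lemma}

\myparagraph{Muller Games} Consider a two-player game on a finite graph of
size~$s$ whose moves carry labels from a set of size~$r$. If the winner of an
infinite play depends only on the set of labels seen infinitely often, then one
of the players has a finite-memory winning strategy. The winner and such a
strategy can be computed in time $(s\cdot r!)^{O(r)}$, using latest appearance
records. A player who wins with a Rabin objective has a history-free winning
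strategy~\cite{GTW02,Zielonka98}.

\section{The Monotone $\mu$-Calculus}\label{sec:logic}

\subsubsection*{Syntax}
We follow the notation of~\cite{HS20}. Formulae are given by
\[
  \alpha,\beta::=\bot\mid\top\mid p\mid\overline p\mid\alpha\wedge\beta\mid
  \alpha\vee\beta\mid\dia a\alpha\mid[a]\alpha\mid X\mid\mu X.\,\alpha\mid
  \nu X.\,\alpha
\]
where $p$ ranges over atoms, $a$ over atomic programs, and $X$ over fixpoint
variables. Negation is defined by dualization. We let $\hs$ range over
modalities and write $\overline\hs$ for the dual of~$\hs$, so that $\dia a$ and
$[a]$ are dual to each other. Unless we speak of subformulae or of right-hand
sides of equations, formulae are closed and bind each variable at most once.
The subformula binding $X$ is denoted by $\theta(X)$. Formulae need not be
guarded.

Subformulae are always understood as occurrences. The set $\sub(\chi)$ of
subformulae of $\chi$ carries the \emph{formula graph}, which has edges from
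each subformula to its immediate subformulae, and from each occurrence of a
variable $X$ to $\theta(X)$. A map $\Omega\colon\sub(\chi)\to\mathbb N$ is a
\emph{correct colouring} if the colours along an infinite path form an even
sequence precisely when the outermost variable visited infinitely often is a
$\nu$-variable.

\subsubsection*{Semantics}
A \emph{(neighbourhood) model} $F=(W,N,I)$ has a set $W$ of states, sets
$N(a,w)\subseteq\Pow(W)$ of \emph{$a$-neighbourhoods} of each state~$w$, and an
interpretation $I$ of the atoms. A set $Z\subseteq W$ \emph{supports $\dia a$
at~$w$} if it contains some $a$-neighbourhood of~$w$, and \emph{supports $[a]$
at~$w$} if it meets every $a$-neighbourhood of~$w$. Clearly,
\begin{equation}\label{eq:meet}
  \text{if $Z$ supports $\hs$ at $w$ and $Z'$ supports $\overline\hs$ at $w$,
  then $Z\cap Z'\neq\emptyset$.}
\end{equation}
The extension $\sem{\hs\alpha}$ consists of the states at which $\sem\alpha$
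supports~$\hs$. Boolean and fixpoint operators have their usual meaning. Given
a formula~$\rho$, the \emph{global assumption}, a \emph{$\rho$-model} is a
model in which $\sem\rho=W$.

Let $\Omega$ be a correct colouring of~$\chi$. The \emph{evaluation game} of
$\chi$ on $F$ is the parity game with nodes $(w,\alpha)\in W\times\sub(\chi)$,
coloured by $\Omega(\alpha)$, and moves
\begin{align*}
  E(w,\alpha\vee\beta)&=\{\{(w,\alpha)\},\{(w,\beta)\}\}&
  E(w,\eta X.\,\alpha)&=\{\{(w,\alpha)\}\}\\
  E(w,\alpha\wedge\beta)&=\{\{(w,\alpha),(w,\beta)\}\}&
  E(w,X)&=\{\{(w,\theta(X))\}\}
\end{align*}
for $\eta\in\{\mu,\nu\}$. For $\hs\in\{\dia a,[a]\}$, the moves at
$(w,\hs\alpha)$ are the sets $Z\times\{\alpha\}$ where
$Z\subseteq\bigcup N(a,w)$ supports $\hs$ at~$w$. (Every supporting set has a
supporting subset of this kind.) If $\alpha$ is one of
$\top,\bot,p,\overline p$, then $E(w,\alpha)$ is $\{\emptyset\}$ if $\alpha$ is
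true at~$w$, and $\emptyset$ otherwise. We write $w\models\alpha$ if \El{} wins
from $(w,\alpha)$. It is standard that $w\models\chi$ iff $w\in\sem\chi$
(e.g.~\cite{CKP11}).

We also use finite \emph{equation systems} $(X_m=\Phi_m)_{m\in M}$, with an
initial index $m_0$ and colours $c(m)\in\mathbb N$. Here, the $\Phi_m$ contain
no fixpoint operators and no variables other than the $X_{m'}$. The semantics
is given by the same game, started at $\Phi_{m_0}$: an occurrence of $X_m$ has
colour $c(m)$ and leads to $\Phi_m$, and all other subformulae have colour~$0$.
The \emph{dependency graph} of the system has an edge from $m$ to $m'$ if
$X_{m'}$ occurs in~$\Phi_m$.

Kripke models are the models in which all neighbourhoods are singletons.
Conversely, a model $F$ is encoded by a Kripke model $R(F)$ with set
$W\sqcup\Pow(W)$ of states~\cite{KrachtWolter99}. It has $a$-edges from $w$ to
the members of $N(a,w)$ and, for a fresh program~$\mem$, $\mem$-edges from sets
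to their elements. Atoms receive fixed truth values on $\Pow(W)$. Let $\chi^r$
arise from $\chi$ by replacing $\dia a$ with $\dia a[\mem]$ and $[a]$ with
$[a]\dia\mem$. Then $w$ satisfies $\chi$ in $F$ iff it satisfies $\chi^r$ in
$R(F)$. Moreover, any Kripke model \emph{induces} a neighbourhood model on the
same states, in which the $a$-neighbourhoods of $w$ are the sets of
$\mem$-successors of the $a$-successors of~$w$. The extension of $\chi$ in the
induced model is that of $\chi^r$ in the Kripke model.

\subsubsection*{Alternation}
Let $\succ$ be the least transitive relation on the variables of a formula such
that $X\succ Y$ whenever $X$ is free in $\theta(Y)$. An \emph{alternating
chain} of length $d$ is a sequence $X_1\succ\dots\succ X_d$ in which $\mu$- and
$\nu$-variables alternate.

\begin{definition}[Levels]
  For $d\geq1$, the class $\Pi_d$ (respectively $\Sigma_d$) consists of the
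  formulae without alternating chains of length $d$ that begin with a
  $\mu$-variable (respectively a $\nu$-variable). For $d\geq0$, the class
  $\AD_d$ consists of the formulae without alternating chains of length $d+1$.
  We call these classes the \emph{levels of depth~$d$}.
\end{definition}

\noindent This is Niwi\'nski's hierarchy~\cite{Niwinski86}; see
also~\cite{KMV20}. The level $\AD_0$ is the fixpoint-free fragment, and $\AD_1$
is the \emph{alternation-free} fragment.

Of the two intervals $\{0,\dots,d-1\}$ and $\{1,\dots,d\}$, let $J_d^\nu$ be
the one with even maximum and $J_d^\mu$ the other one. Both are empty for
$d=0$. An infinite sequence $\gamma$ over $\{0,\dots,d\}$ is
\begin{itemize}
\item \emph{$\Pi_d$-admissible} if $\Inf(\gamma)\subseteq J_d^\nu$;
\item \emph{$\Sigma_d$-admissible} if $\Inf(\gamma)\subseteq J_d^\mu$;
\item \emph{$\AD_d$-admissible} if at least one of these inclusions holds.
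\end{itemize}
Thus the $\AD_1$-admissible sequences are the eventually constant ones, and no
sequence is $\AD_0$-admissible. The next lemma is the well-known correspondence
between alternation and parity indices. A proof is included in the appendix.

\begin{lemma}\label{lem:levels}
  Let $\K$ be a level of depth $d$.
  \begin{enumerate}
  \item Every formula in $\K$ has a correct colouring with values in
    $\{0,\dots,d\}$ under which all infinite paths of the formula graph have
    $\K$-admissible colour sequences. For $\K=\Pi_d$, all values can be taken
    from $J_d^\nu$.
  \item Given an equation system in whose dependency graph all infinite paths
    from $m_0$ have $\K$-admissible colour sequences, one can compute an
    equivalent formula in~$\K$.
  \end{enumerate}
\end{lemma}

\begin{definition}[Separation]
  A formula $\chi$ \emph{separates $\phi_1$ from $\phi_2$ under~$\rho$} if
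  $\sem{\phi_1}\subseteq\sem\chi$ and $\sem{\phi_2}\cap\sem\chi=\emptyset$ in
  every $\rho$-model~$F$. It does so \emph{relationally} if the same holds with
  $\sem\chi$ taken in $R(F)$; in this case, $\chi$ may use the program~$\mem$.
\end{definition}

\noindent The formulae that separate $\phi$ from $\neg\phi$ under $\rho$ are
those that are equivalent to $\phi$ over $\rho$-models. So definability is a
special case of separability.

\section{Formula Tracking}\label{sec:tracking}

We fix formulae $\phi_1$, $\phi_2$ and $\rho$. Let $Q$ be the disjoint union of
their formula graphs, and put $n=|Q|$. We fix correct colourings of the three
formulae, write $\Omega$ for their union, and refer to its values as
\emph{priorities}. Let $k$ be an even upper bound on the priorities. By
Lemma~\ref{lem:levels}, we can take $k=O(n)$. A \emph{letter} is a truth
assignment to the atoms of $\phi_1,\phi_2,\rho$, and $\sigma(w)$ denotes the
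letter of a state~$w$.

We call $\alpha,\beta\in Q$ \emph{compatible} if $w\models\alpha$ and
$w\models\beta$ for some state $w$ of some $\rho$-model.

\begin{lemma}\label{lem:compat}
  Compatibility is decidable in time exponential in~$n$, and is always
  witnessed by a finite $\rho$-model.
\end{lemma}
\begin{proof}
  This is the standard reduction to the relational case (cf.~\cite{HS20}). The
  subformulae $\alpha$ and $\beta$ are compatible iff some state of a Kripke
  model satisfies $\alpha^r$, $\beta^r$ and
  $\nu X.\,(\rho^r\wedge\bigwedge_a[a][\mem]X)$, where $a$ ranges over the
  programs in $\phi_1,\phi_2,\rho$. For `only if', use $R(F)$. For `if',
  restrict the induced neighbourhood model to the states reachable by
  repeatedly taking an $a$-edge and then a $\mem$-edge. The coloured formula
  graphs form an alternating parity automaton of size $O(n)$ for this
  conjunction. Emptiness of such automata is in \ExpTime, and non-empty ones
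  accept a finite model~\cite{Wilke01}. \qed
\end{proof}

\noindent We now summarize what happens in the evaluation game between two
modal moves.

\begin{definition}[Steps]
  A \emph{choice function} $s$ selects one disjunct of each disjunction in~$Q$.
  An \emph{$s$-path} is a path in $Q$ that follows $s$ at disjunctions and
  takes no edge out of a subformula $\hs\beta$. For a letter~$\sigma$, we say
  that $s$ is \emph{$\sigma$-safe at~$\alpha$} if no $s$-path from $\alpha$
  reaches $\bot$ or a literal that is false under~$\sigma$, and every infinite
  $s$-path from $\alpha$ has an even sequence of priorities. We put
  \[
    \ex(\alpha,s)=\{(\hs,\beta,j)\mid\text{some $s$-path from $\alpha$ to
    $\hs\beta$ has maximal priority $j$}\}.
  \]
  A \emph{$\sigma$-step} of $\alpha$ is a set
  \[
    S=\ex(\alpha,s)\cup\{(\hs,\beta,k)\mid(\hs,\beta,j)\in\ex(\rho,s)
    \text{ for some }j\}
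  \]
  where $s$ is $\sigma$-safe both at $\alpha$ and at~$\rho$. The elements
  $(\hs,\beta,j)$ of $S$ are called \emph{exits}, with \emph{modality}~$\hs$,
  \emph{target}~$\beta$ and \emph{priority}~$j$. A step is \emph{consistent} if
  any two of its exits with dual modalities have compatible targets.
\end{definition}

\noindent Exits that come from $\rho$ receive the top even priority because
they begin a new obligation instead of continuing an old one.

\begin{definition}[Certificates]
  A \emph{certificate} in a model $F$, with \emph{domain}
  $D\subseteq W\times Q$, assigns to each $(w,\alpha)\in D$ a $\sigma(w)$-step
  $S_{w,\alpha}$ of~$\alpha$. Moreover, it assigns to each exit
  $e=(\hs,\beta,j)\in S_{w,\alpha}$ a set $Z_{w,\alpha,e}$ that supports $\hs$
  at $w$ and satisfies $Z_{w,\alpha,e}\times\{\beta\}\subseteq D$. A
  \emph{trace} is an infinite sequence
  \[
    (w_0,\alpha_0),e_0,(w_1,\alpha_1),e_1,\dots
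  \]
  in which each $e_t\in S_{w_t,\alpha_t}$ has target $\alpha_{t+1}$, and
  $w_{t+1}\in Z_{w_t,\alpha_t,e_t}$. We require that on every trace, the
  priorities of $e_0,e_1,\dots$ form an even sequence.
\end{definition}

\begin{lemma}\label{lem:cert}\leavevmode
  \begin{enumerate}
  \item If $(w,\alpha)$ is in the domain of a certificate in any model, then
    $w\models\alpha$ and $w\models\rho$.
  \item Every $\rho$-model has a certificate with domain
    $\{(w,\alpha)\mid w\models\alpha\}$ in which all steps are consistent.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $s$ be a choice function defining $S_{w,\alpha}$. Starting from
  either $(w,\alpha)$ or $(w,\rho)$, \El{} follows~$s$. If no modal subformula
  is reached, then she wins by safety. Otherwise, the play so far determines an
  exit $e\in S_{w,\alpha}$. She then moves to a supporting subset of
  $Z_{w,\alpha,e}$, so that the next node is in the domain, and continues in
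  the same way. A play with infinitely many modal moves determines a trace.
  Except possibly for the first one, the priorities on this trace are the
  maxima of consecutive segments of the play. Hence \El{} wins the play.

  (2) Fix a history-free strategy for \El{} that wins from all her winning
  nodes (Lemma~\ref{lem:det}); these include all nodes $(w,\rho)$. Its moves at
  a state $w$ give a choice function, completed arbitrarily at losing nodes.
  This function is $\sigma(w)$-safe at every $\alpha$ such that
  $w\models\alpha$, and so defines a step $S_{w,\alpha}$. For an exit
  $e=(\hs,\beta,j)$, let $Z_{w,\alpha,e}$ be the supporting set that the
  strategy picks at $(w,\hs\beta)$. Consistency follows from~\eqref{eq:meet}. A
  trace on which $k$ appears infinitely often is even. On any other trace,
  almost all exits $e_t$ come from $\alpha_t$ and not from~$\rho$. A suffix of
  the trace then summarizes a play that follows the strategy from a winning
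  node, so the trace is again even. \qed
\end{proof}

\section{Separation Games}\label{sec:games}

We additionally fix a level $\K$ of depth~$d$. In the following game, \Bu{}
tries to satisfy $\phi_1$ and $\phi_2$ at the same state. Her opponent \Se{}
pursues a conflict between the two formulae. By means of colours, he also has
to indicate which of them fails.

\begin{definition}[Separation game]
  The game $\mathcal S_\K$ has positions $(\alpha_1,\alpha_2)\in Q\times Q$ and
  begins at $(\phi_1,\phi_2)$. A round at $(\alpha_1,\alpha_2)$ is played as
  follows.
  \begin{enumerate}
  \item \Bu{} picks a letter $\sigma$ and consistent $\sigma$-steps $S_1$ of
    $\alpha_1$ and $S_2$ of~$\alpha_2$.
  \item \Se{} picks exits $e_1\in S_1$ and $e_2\in S_2$ with dual modalities,
    and a colour in $\{0,\dots,d\}$.
  \end{enumerate}
  The next position is the pair of targets of $e_1$ and~$e_2$. A player who
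  cannot move loses. An infinite play yields a sequence $\gamma$ of colours
  and, for $i=1,2$, the sequence $\pi_i$ of priorities of the exits~$e_i$. It
  is won by \Se{} iff $\gamma$ is $\K$-admissible and
  \begin{equation}\label{eq:win}
    (\pi_1\text{ even}\implies\gamma\text{ even})\quad\text{and}\quad
    (\pi_2\text{ even}\implies\gamma\text{ odd}).
  \end{equation}
\end{definition}

\noindent This is a finite Muller game, so one of the players has a
finite-memory winning strategy.

\begin{example}\label{expl:buchi}
  Let
  $\phi_1=\nu X.\,\mu Y.\,((p\wedge[a]X)\vee(\overline p\wedge[a]Y))$,
  $\phi_2=\neg\phi_1$, and $\rho=\top$. Over Kripke models, $\phi_1$ says that
  $p$ recurs on every infinite path, and is equivalent to the alternation-free
  formula $\nu X.\,([a]X\wedge\mu Y.\,(p\vee[a]Y))$. Nevertheless, \Bu{} wins
  $\mathcal S_{\AD_1}$. She plays steps with a single exit, so that $\pi_1$ is
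  even if $p$ is true in infinitely many rounds, and $\pi_2$ is even otherwise.
  She makes $p$ true precisely when the previous colour was~$1$. If $\gamma$ is
  eventually~$1$, then $\pi_1$ is even, and if $\gamma$ is eventually~$0$, then
  $\pi_2$ is even. By Theorem~\ref{thm:main} below, $\phi_1$ has no
  alternation-free equivalent over neighbourhood models.
\end{example}

\begin{proposition}\label{prop:sep}
  If \Se{} wins $\mathcal S_\K$, then one can compute a formula in $\K$ that
  separates $\phi_1$ from $\phi_2$ under~$\rho$.
\end{proposition}
\begin{proof}
  Fix a finite-memory winning strategy, and let $M$ be the set of memory states
  that can occur at the beginning of a round. We may assume that $m\in M$
  records the current position $(\alpha_1^m,\alpha_2^m)$ and the most recent
  colour $c(m)$, with $c(m_0)=0$ for the initial state~$m_0$. As the strategy
  is winning, it answers every move $(\sigma,S_1,S_2)$ of \Bu{} at~$m$. Let
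  $\hs(m,\sigma,S_1,S_2)$ be the modality of the exit $e_1$ in this answer, and
  $\delta(m,\sigma,S_1,S_2)$ the next memory state. Consider the equation
  system
  \begin{equation}\label{eq:system}
    X_m=\bigvee_{\sigma}\bigvee_{S_1}\Big(\hat\sigma\wedge\bigwedge_{S_2}
    \hs(m,\sigma,S_1,S_2)\,X_{\delta(m,\sigma,S_1,S_2)}\Big)\qquad(m\in M).
  \end{equation}
  Here, $\hat\sigma$ is the conjunction of the literals that are true
  under~$\sigma$, and $S_i$ ranges over the consistent $\sigma$-steps
  of~$\alpha_i^m$. Infinite paths from $m_0$ in the dependency graph come from
  plays that follow the strategy, so their colour sequences are
  $\K$-admissible. By Lemma~\ref{lem:levels}, it remains to show that the
  system separates $\phi_1$ from~$\phi_2$. So take a $\rho$-model, with a
  certificate as in Lemma~\ref{lem:cert}(2).

  Suppose that the initial state satisfies $\phi_1$. In the evaluation game of
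  the system, \El{} ensures that $w\models\alpha_1^m$ whenever the right-hand
  side for $m$ is entered at a state~$w$. She picks $\sigma=\sigma(w)$ and
  $S_1=S_{w,\alpha_1^m}$. Then \Ab{} loses unless he picks some~$S_2$. Let
  $e_1,e_2$ be the exits in \Se's answer to $(\sigma,S_1,S_2)$. Now \El{} moves
  to a supporting subset of $Z_{w,\alpha_1^m,e_1}$, which preserves the
  invariant. An infinite play yields a play of $\mathcal S_\K$ that follows
  \Se's strategy, and in which $\pi_1$ is the priority sequence of a trace. So
  $\pi_1$ is even. By~\eqref{eq:win}, $\gamma$ is even, and \El{} wins.

  Suppose that the initial state satisfies $\phi_2$. Then \Ab{} maintains the
  invariant $w\models\alpha_2^m$. Let \El{} pick $\sigma$ and~$S_1$. If
  $\sigma\neq\sigma(w)$, then he wins by challenging~$\hat\sigma$. Otherwise he
  picks $S_2=S_{w,\alpha_2^m}$. Let $e_1,e_2$ be as before. The set that \El{}
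  picks next supports the modality of~$e_1$, so by~\eqref{eq:meet} it meets
  $Z_{w,\alpha_2^m,e_2}$. He picks a state in the intersection. In an infinite
  play, $\pi_2$ is then the priority sequence of a trace, hence even.
  By~\eqref{eq:win}, $\gamma$ is odd, and \Ab{} wins. \qed
\end{proof}

\section{Models from Games}\label{sec:models}

For the converse, we assume throughout this section that \Bu{} has a winning
strategy $\tau$ in $\mathcal S_\K$. Negating the winning condition shows that
every infinite play that follows $\tau$ and has $\K$-admissible colours
satisfies
\begin{equation}\label{eq:builder}
  (\gamma\text{ odd}\implies\pi_1\text{ even})\quad\text{and}\quad
  (\gamma\text{ even}\implies\pi_2\text{ even}).
\end{equation}
We use $\tau$ to turn parity games into models.

Let $H_t$ be the set of \emph{histories} consisting of $t$ complete rounds
played according to~$\tau$; so $H_0=\{\epsilon\}$. For a history~$h$, let
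$(\alpha_1^h,\alpha_2^h)$ be the position reached, and let
$(\sigma^h,S_1^h,S_2^h)$ be the next move of~$\tau$, which exists because
$\tau$ is winning. If $e\in S_i^h$ and $e'\in S_{3-i}^h$ have dual modalities
and $b$ is a colour, then $h[i,e,e',b]$ denotes the extension of $h$ by the
round in which \Se{} picks $e$ on side~$i$, $e'$ on the other side, and~$b$.
Thus
\begin{equation}\label{eq:sym}
  h[i,e,e',b]=h[3-i,e',e,b].
\end{equation}
By Lemma~\ref{lem:compat} and taking a disjoint union, we obtain a finite
(possibly empty) $\rho$-model $F_0$ with set $W_0$ of states that contains, for
all compatible $\beta,\beta'\in Q$, a state
$u_{\beta,\beta'}=u_{\beta',\beta}$ satisfying both $\beta$ and~$\beta'$.

A \emph{$\K$-game} is a parity game $G=(V,E,c)$ with colours in
$\{0,\dots,d\}$ in which all infinite paths have $\K$-admissible colour
sequences. A \emph{grading} of $G$ is a sequence of sets
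$V_0,V_1,\dots\subseteq V$ such that $\bigcup E(v)\subseteq V_{t+1}$ for all
$v\in V_t$. Every game has the trivial grading $V_t=V$. In view
of~\eqref{eq:builder}, we associate side~$1$ with \Ab{} and side~$2$ with \El:
\[
  E_1=E^\partial,\qquad\win_1=V\setminus\win(G),\qquad
  E_2=E,\qquad\win_2=\win(G).
\]

\begin{definition}[The model of a game]\label{def:model}
  Let $G$ be a graded parity game with colours in $\{0,\dots,d\}$. The model
  $F(G)$ extends $F_0$ by the states $(h,v)\in\bigcup_t(H_t\times V_t)$. States
  of $F_0$ keep their atoms and neighbourhoods. Let $w=(h,v)$ be a new state.
  Its letter is $\sigma^h$, and all other atoms are false at~$w$. For
  $i\in\{1,2\}$, $e=(\hs,\beta,j)\in S_i^h$ and $Z\in E_i(v)$, put
  \begin{align*}
    U(w,i,e,Z)={}&\{u_{\beta,\beta'}\mid(\overline\hs,\beta',j')\in S_i^h
      \text{ for some }j'\}\\
    &\cup\{(h[i,e,e',c(v')],v')\mid e'\in S_{3-i}^h\text{ has modality }
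      \overline\hs,\ v'\in Z\}.
  \end{align*}
  The states $u_{\beta,\beta'}$ exist because $S_i^h$ is consistent. The
  $a$-neighbourhoods of $w$ are those sets $U(w,i,e,Z)$ for which $e$ has
  modality~$\dia a$.
\end{definition}

\noindent The first part of $U(w,i,e,Z)$ settles conflicts within side~$i$. The
second part hands conflicts between the two sides to the game~$G$.

\begin{lemma}\label{lem:support}
  Each set $U(w,i,e,Z)$ supports the modality of $e$ at~$w$.
\end{lemma}
\begin{proof}
  For diamonds, this holds by definition. Let $e$ have modality $[a]$ and
  target~$\beta$. Let $U(w,i',e',Z')$ be an $a$-neighbourhood of $w=(h,v)$,
  where $e'$ has modality $\dia a$ and target~$\beta'$. If $i'=i$, then both
  sets contain $u_{\beta,\beta'}$. If $i'\neq i$, then one of $Z,Z'$ is in
  $E(v)$ and the other is in $E^\partial(v)$, so there is $v'\in Z\cap Z'$.
  By~\eqref{eq:sym}, both sets contain $(h[i,e,e',c(v')],v')$. \qed
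\end{proof}

\begin{lemma}[Truth lemma]\label{lem:truth}
  Let $G$ be a graded $\K$-game. Then $F(G)$ is a $\rho$-model, and
  $(h,v)\models\alpha_i^h$ for every state $(h,v)$ such that $v\in\win_i$.
\end{lemma}
\begin{proof}
  Fix $i\in\{1,2\}$, and let the sets $Z_v$ be as in Lemma~\ref{lem:det}. For
  $v\in\win_i$, we have $Z_v\in E_i(v)$ and $Z_v\subseteq\win_i$. Take a
  certificate in $F_0$ as in Lemma~\ref{lem:cert}(2); it is also a certificate
  in $F(G)$. We add to its domain all pairs $(w,\alpha_i^h)$ where $w=(h,v)$
  and $v\in\win_i$. To such a pair we assign the step~$S_i^h$, and to each exit
  $e\in S_i^h$ the set $U(w,i,e,Z_v)$.

  This set supports the modality of $e$ by Lemma~\ref{lem:support}. Let $\beta$
  be the target of~$e$. An element of the set is either some
  $u_{\beta,\beta'}$, which satisfies $\beta$ in~$F_0$, or a state $(h',v')$
  such that $\alpha_i^{h'}=\beta$ and $v'\in\win_i$. In both cases, its pair
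  with $\beta$ is in the domain.

  It remains to check traces. A trace that enters $F_0$ stays there, and is
  therefore even. Any other trace passes through states
  $(h_0,v_0),(h_1,v_1),\dots$ such that $v_{t+1}\in Z_{v_t}$, and $h_{t+1}$
  extends $h_t$ by a round with colour $c(v_{t+1})$. These histories form an
  infinite play that follows~$\tau$. Up to a finite prefix, its sequence
  $\pi_i$ is the priority sequence of the trace, and its sequence $\gamma$ is
  $c(v_1),c(v_2),\dots$. Since $G$ is a $\K$-game, $\gamma$ is $\K$-admissible.
  By Lemma~\ref{lem:det}, $\gamma$ is odd if $i=1$ and even if $i=2$. So
  $\pi_i$ is even by~\eqref{eq:builder}.

  We have thus obtained a certificate. By Lemma~\ref{lem:cert}(1), every state
  $(h,v)$ with $v\in\win_i$ satisfies $\alpha_i^h$ and~$\rho$. As
  $V=\win_1\cup\win_2$ and $F_0$ is a $\rho$-model, $F(G)$ is a $\rho$-model.
  \qed
\end{proof}

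\noindent We now apply the construction to a game that evaluates a putative
separator on the very model under construction.

\begin{proposition}\label{prop:diag}
  If \Bu{} wins $\mathcal S_\K$, then no formula in $\K$ relationally separates
  $\phi_1$ from $\phi_2$ under~$\rho$.
\end{proposition}
\begin{proof}
  Let $\chi\in\K$, with a colouring $\Omega_\chi$ as in
  Lemma~\ref{lem:levels}(1). We define a graded game $G=(V,E,c)$, beginning
  with its nodes. Put $V_0=\{v_0\}$ and, recursively,
  \[
    A_t=W_0\cup\bigcup_{s\leq t}(H_s\times V_s),\quad
    B_t=A_t\sqcup\Pow(A_t),\quad
    V_{t+1}=\{t+1\}\times B_t\times\sub(\chi).
  \]
  Let $V=\bigcup_tV_t$, with $c(v_0)=0$ and $c(t,x,\beta)=\Omega_\chi(\beta)$.
  Whatever the moves will be, $F(G)$ has set $\bigcup_tA_t$ of states, and the
  $B_t$ form an increasing sequence of sets of states of $R(F(G))$. Put
  $w_0=(\epsilon,v_0)$.

  We define $E$ on $V_t$ by recursion on~$t$, starting with
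  $E(v_0)=\{\{(1,w_0,\chi)\}\}$. Suppose that $E$ is defined on
  $V_0,\dots,V_t$. By Definition~\ref{def:model}, this determines the atoms and
  neighbourhoods of all states in~$A_t$, and these neighbourhoods are subsets
  of $A_{t+1}$. Hence it determines the atoms and successors in $R(F(G))$ of
  all $x\in B_t$, and these successors lie in $B_{t+1}$. So for $x\in B_t$, the
  moves at $(x,\beta)$ in the evaluation game of $\chi$ on $R(F(G))$ are
  already determined, and are subsets of $B_{t+1}\times\sub(\chi)$. We let
  $E(t+1,x,\beta)$ consist of the sets $\{t+2\}\times Z$ where $Z$ is such a
  move. This completes the recursion.

  After its first move, $G$ is the evaluation game of $\chi$ on $R(F(G))$,
  equipped with a step counter. Therefore $G$ is a $\K$-game, and
  \[
    v_0\in\win(G)\iff w_0\text{ satisfies $\chi$ in }R(F(G)).
  \]
  By Lemma~\ref{lem:truth}, $F(G)$ is a $\rho$-model in which $w_0$ satisfies
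  $\phi_2$ if $v_0\in\win(G)$, and $\phi_1$ otherwise. So $w_0$ either
  satisfies both $\phi_2$ and~$\chi$, or satisfies $\phi_1$ but not~$\chi$. In
  both cases, $\chi$ fails to separate. \qed
\end{proof}

\section{Deciding the Hierarchy}\label{sec:main}

\begin{theorem}\label{thm:main}
  For all formulae $\phi_1,\phi_2,\rho$ and every level~$\K$, the following are
  equivalent.
  \begin{enumerate}
  \item Some formula in $\K$ separates $\phi_1$ from $\phi_2$ under~$\rho$.
  \item Some formula in $\K$ relationally separates $\phi_1$ from $\phi_2$
    under~$\rho$.
  \item \Se{} wins $\mathcal S_\K$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The translation $(-)^r$ preserves levels, so (1) implies~(2). By determinacy
  and Proposition~\ref{prop:diag}, (2) implies~(3). By
  Proposition~\ref{prop:sep}, (3) implies~(1). \qed
\end{proof}

\begin{corollary}\label{cor:decide}
  Given $\phi_1,\phi_2,\rho$ and a level~$\K$, it is decidable in \ExpTime{}
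  whether some formula in $\K$ separates $\phi_1$ from $\phi_2$ under~$\rho$.
  In particular, the least levels that contain an equivalent of a given formula
  of the monotone $\mu$-calculus can be determined in exponential time. In both
  cases, witnessing formulae are computable.
\end{corollary}
\begin{proof}
  We may assume $d\leq n+1$. Indeed, every level of depth greater than $n$
  contains~$\phi_1$, which is a separator if any formula is. There are
  $2^{O(n)}$ letters and choice functions, and safety and exits are computed by
  graph search. Consistency of all steps is determined by at most $n^2$
  applications of Lemma~\ref{lem:compat}. So $\mathcal S_\K$ has size
  $2^{O(n)}$ and can be constructed in exponential time. Its winning condition
  depends only on $\Inf(\pi_1)$, $\Inf(\pi_2)$ and $\Inf(\gamma)$. After
  splitting each move of \Se{} into three, it is thus a Muller game with $O(n)$
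  labels, and can be solved in exponential time. Now apply
  Theorem~\ref{thm:main} and Proposition~\ref{prop:sep}. \qed
\end{proof}

\begin{remark}
  We have used the input formulae only through their coloured graphs. The
  closure of a formula also carries such a graph~\cite{KMV20}, so the time
  bound persists when size is measured by the cardinality of the closure. The
  translation of game logic is polynomial in this measure~\cite{HS20}. Hence
  the bound holds also for inputs written in game logic.
\end{remark}

\begin{remark}
  In $\mathcal S_{\AD_1}$, \Se{} wins an infinite play iff either $\gamma$ is
  eventually $0$ and $\pi_2$ is odd, or $\gamma$ is eventually $1$ and $\pi_1$
  is odd. This is a Rabin objective, so he needs no memory beyond the position
  and the last colour. Whenever an alternation-free separator exists, it can
  thus be given by a system~\eqref{eq:system} with at most $2n^2$ equations,
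  although their right-hand sides may be exponentially large. Over trees, the
  passage to weak automata can cause exponential blowup~\cite{BL18}.
\end{remark}

\begin{corollary}\label{cor:relational}
  A formula $\phi$ is equivalent over neighbourhood models to a formula in $\K$
  iff $\phi^r$ is equivalent over Kripke models to a formula in~$\K$. Hence all
  levels of the alternation hierarchy of the relational $\mu$-calculus are
  decidable for inputs whose modalities occur only in the combinations
  $\dia a[\mem]$ and $[a]\dia\mem$.
\end{corollary}
\begin{proof}
  If $\phi$ is equivalent to~$\chi$, then the two formulae agree on all induced
  neighbourhood models, so $\phi^r$ is equivalent to $\chi^r$ over Kripke
  models. Conversely, a formula that is equivalent to $\phi^r$ over Kripke
  models relationally separates $\phi$ from $\neg\phi$ under~$\top$, and
  Theorem~\ref{thm:main} applies. \qed
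\end{proof}

\noindent Next, we determine the intersections of dual levels. The argument on
strongly connected components follows the idea of~\cite{SA05}, where the
corresponding separation property is proved for lattice terms and for
disjunctive formulae.

\begin{theorem}\label{thm:ambiguous}
  Let $d\geq0$. If $\phi_1,\phi_2\in\Pi_{d+1}$ and $\phi_1\wedge\phi_2$ is
  unsatisfiable, then some formula in $\AD_d$ separates $\phi_1$ from $\phi_2$
  under~$\top$. Consequently, a formula that has equivalents in both
  $\Sigma_{d+1}$ and $\Pi_{d+1}$ has one in $\AD_d$.
\end{theorem}
\begin{proof}
  Put $\rho=\top$, so that $\rho$ contributes no exits. By
  Lemma~\ref{lem:levels}, we can take the priorities from
  $J_{d+1}^\nu=\{k-d,\dots,k\}$, where $k$ is even. Since $\phi_1$ itself is a
  separator, \Se{} has a finite-memory winning strategy in
  $\mathcal S_{\Pi_{d+1}}$. Consider the finite graph whose vertices are its
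  reachable memory states, with one edge for each possible round, labelled by
  the priorities $(j_1,j_2)$ of the selected exits. By~\eqref{eq:win}, there is
  no infinite path on which $\pi_1$ and $\pi_2$ are both even. So no strongly
  connected component contains both an edge with $j_1=k$ and an edge with
  $j_2=k$.

  We keep the choice of exits and change the colours. The interval
  $\{k-d,\dots,k-1\}$ is mapped onto $J_d^\mu$ by adding an even integer~$x$,
  and onto $J_d^\nu$ by adding an odd integer~$y$. Inside a component without
  edges with $j_1=k$, let \Se{} announce $j_1+x$. Inside any other component,
  let him announce $j_2+y$. On edges between components, he announces~$0$. An
  infinite play eventually stays in one component, so $\gamma$ is
  $\AD_d$-admissible. In the first case, $\gamma$ is even iff $\pi_1$ is even.
  In the second, $\gamma$ is odd iff $\pi_2$ is even. As $\pi_1$ and $\pi_2$
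  are not both even, \eqref{eq:win} holds in either case. So \Se{} wins
  $\mathcal S_{\AD_d}$, and Theorem~\ref{thm:main} yields the first claim. The
  second follows because negation maps $\Sigma_{d+1}$ into $\Pi_{d+1}$. \qed
\end{proof}

\noindent Finally, we characterize alternation-freeness topologically. Let
$\mathbb M$ be the set of \emph{finitely branching} models with state set
$\mathbb N$, over the atoms and programs of $\phi_1,\phi_2,\rho$. That is, each
state has finitely many neighbourhoods, all of them finite. The data attached
to one state range over a countable set. We give this set the discrete
topology, and $\mathbb M$ the product topology. A set $Y\subseteq\mathbb M$
\emph{separates $\phi_1$ from $\phi_2$ under~$\rho$} if it contains all
$\rho$-models in $\mathbb M$ whose state $0$ satisfies~$\phi_1$, and no
$\rho$-model whose state $0$ satisfies~$\phi_2$.

\begin{theorem}\label{thm:borel}
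  Some Borel set separates $\phi_1$ from $\phi_2$ under $\rho$ iff some
  alternation-free formula does. In particular, a formula has an
  alternation-free equivalent iff the models in $\mathbb M$ that satisfy it at
  state $0$ form a Borel set.
\end{theorem}
\begin{proof}
  Let $\chi$ be an alternation-free separator. By Theorem~\ref{thm:main} and
  the construction~\eqref{eq:system}, we may assume that it uses only the atoms
  and programs of $\phi_1,\phi_2,\rho$. Under the colouring from
  Lemma~\ref{lem:levels}, each strongly connected component $C$ of its formula
  graph has a single colour. We show that
  $\{F\in\mathbb M\mid w\models\beta\text{ in }F\}$ is Borel for all
  $w\in\mathbb N$ and $\beta\in C$, assuming this for the components below~$C$.
  Suppose that the colour of $C$ is odd. The evaluation game is finitely
  branching. So by K\"onig's lemma, $w\models\beta$ iff there is $t$ such that
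  within $t$ moves, \El{} can force \Ab{} to be stuck or the play to reach a
  node outside $C$ from which she wins. For each~$t$, this condition is Borel,
  by induction on~$t$. If the colour is even, the same argument applies to \Ab.
  So $\chi$ defines a separating Borel set.

  Conversely, suppose that there is no alternation-free separator. Then \Bu{}
  wins $\mathcal S_{\AD_1}$, and Section~\ref{sec:models} applies. For every
  Borel set $L\subseteq2^{\mathbb N}$, we construct $\AD_1$-games $G_x$, for
  $x\in2^{\mathbb N}$, with a root $v_0$ such that $v_0\in\win(G_x)$ iff
  $x\in L$. The games are countable and finitely branching, their nodes and
  colours do not depend on~$x$, and the moves at each node depend on at most
  one bit of~$x$. The Borel sets are generated from the sets $\{x\mid x_j=b\}$
  by countable unions and intersections, and we proceed by induction on this
  generation.
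  \begin{itemize}
  \item For $\{x\mid x_j=b\}$, take a single node of colour~$0$, with set of
    moves $\{\emptyset\}$ if $x_j=b$, and $\emptyset$ otherwise.
  \item For $\bigcup_jL_j$, take disjoint games for the $L_j$, with
    roots~$r_j$. Add nodes $v_0,v_1,\dots$ of colour~$1$, with
    $E(v_j)=\{\{r_j\},\{v_{j+1}\}\}$.
  \item For $\bigcap_jL_j$, do the same with colour $0$ and
    $E(v_j)=\{\{r_j,v_{j+1}\}\}$.
  \end{itemize}
  An infinite path either stays among the new nodes or enters one of the given
  games for good. So its colours are eventually constant, as required.

  Use the trivial grading, and add isolated nodes if necessary to make the games
  infinite. The models $F(G_x)$ are then finitely branching and share one
  countably infinite set of states. We identify this set with $\mathbb N$ in
  such a way that $(\epsilon,v_0)$ becomes~$0$. The data at each state depend
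  on at most one bit of~$x$, so the map $f\colon x\mapsto F(G_x)$ is
  continuous. By Lemma~\ref{lem:truth}, $f(x)$ is a $\rho$-model whose state
  $0$ satisfies $\phi_2$ if $x\in L$, and $\phi_1$ otherwise. Hence
  $L=f^{-1}[\mathbb M\setminus Y]$ for every separating set~$Y$. If some such
  $Y$ were Borel, then all Borel subsets of $2^{\mathbb N}$ would be continuous
  preimages of one Borel set, and so would have bounded Borel rank. This
  contradicts the strictness of the Borel
  hierarchy~\cite[Theorem~22.4]{Kechris95}. \qed
\end{proof}

\section{Conclusion}

We have proved that definability and separability are decidable in \ExpTime{}
for every level of the alternation hierarchy of the monotone $\mu$-calculus,
also under global assumptions. In particular, the properties expressible in the
alternation-free fragment can be recognized effectively, and they are exactly
the Borel properties definable in the logic.

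We do not settle the index problem for the full relational $\mu$-calculus.
Definition~\ref{def:model} uses that a single monotone modality can accommodate
a choice by each of the two players, which a relational modality cannot.
Example~\ref{expl:buchi} shows that the two semantics do lead to different
levels. We also do not claim that the \ExpTime{} bound is optimal, and we have
not treated separators that themselves use the universal modality.

\begin{thebibliography}{99}

\bibitem{AHM01} L.~de Alfaro, T.~Henzinger, and R.~Majumdar. From verification
  to control: Dynamic programs for omega-regular objectives. In \emph{LICS},
  2001.

\bibitem{Arnold99} A.~Arnold. The $\mu$-calculus alternation-depth hierarchy is
  strict on binary trees. \emph{RAIRO Theor.\ Inform.\ Appl.}, 33, 1999.

\bibitem{Berwanger03} D.~Berwanger. Game logic is strong enough for parity
  games. \emph{Studia Logica}, 75, 2003.

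\bibitem{BL18} U.~Boker and K.~Lehtinen. On the way to alternating weak
  automata. In \emph{FSTTCS}, 2018.

\bibitem{Bradfield98} J.~Bradfield. The modal $\mu$-calculus alternation
  hierarchy is strict. \emph{Theor.\ Comput.\ Sci.}, 195, 1998.

\bibitem{CKP11} C.~C\^irstea, C.~Kupke, and D.~Pattinson. EXPTIME tableaux for
  the coalgebraic $\mu$-calculus. \emph{Log.\ Methods Comput.\ Sci.}, 7(3),
  2011.

\bibitem{CS21} L.~Clemente and M.~Skrzypczak. Deterministic and game
  separability for regular languages of infinite trees. In \emph{ICALP}, 2021.

\bibitem{CKLV13} T.~Colcombet, D.~Kuperberg, C.~L\"oding, and M.~Vanden Boom.
  Deciding the weak definability of B\"uchi definable tree languages. In
  \emph{CSL}, 2013.

\bibitem{EJ91} E.~A. Emerson and C.~Jutla. Tree automata, mu-calculus and
  determinacy. In \emph{FOCS}, 1991.

\bibitem{ESV15} S.~Enqvist, F.~Seifan, and Y.~Venema. Monadic second-order
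  logic and bisimulation invariance for coalgebras. In \emph{LICS}, 2015.

\bibitem{FMS16} A.~Facchini, F.~Murlak, and M.~Skrzypczak. Index problems for
  game automata. \emph{ACM Trans.\ Comput.\ Log.}, 17(4), 2016.

\bibitem{GTW02} E.~Gr\"adel, W.~Thomas, and T.~Wilke, editors. \emph{Automata,
  Logics, and Infinite Games}. LNCS 2500. Springer, 2002.

\bibitem{HS20} D.~Hausmann and L.~Schr\"oder. NP reasoning in the monotone
  $\mu$-calculus. In \emph{IJCAR}, 2020. arXiv:2002.05075.

\bibitem{Kechris95} A.~Kechris. \emph{Classical Descriptive Set Theory}.
  Springer, 1995.

\bibitem{KrachtWolter99} M.~Kracht and F.~Wolter. Normal monomodal logics can
  simulate all others. \emph{J.~Symb.\ Log.}, 64, 1999.

\bibitem{KMV20} C.~Kupke, J.~Marti, and Y.~Venema. Size matters in the modal
  $\mu$-calculus. arXiv:2010.14430, 2020.

\bibitem{KW02} R.~K\"usters and T.~Wilke. Deciding the first level of the
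  $\mu$-calculus alternation hierarchy. In \emph{FSTTCS}, 2002.

\bibitem{LQ17} K.~Lehtinen and S.~Quickert. $\Sigma^\mu_2$ is decidable for
  $\Pi^\mu_2$. In \emph{CiE}, 2017.

\bibitem{Niwinski86} D.~Niwi\'nski. On fixed-point clones. In \emph{ICALP},
  1986.

\bibitem{NW03} D.~Niwi\'nski and I.~Walukiewicz. A gap property of
  deterministic tree languages. \emph{Theor.\ Comput.\ Sci.}, 303, 2003.

\bibitem{Otto99} M.~Otto. Eliminating recursion in the $\mu$-calculus. In
  \emph{STACS}, 1999.

\bibitem{Parikh85} R.~Parikh. The logic of games and its applications.
  \emph{Ann.\ Discrete Math.}, 24, 1985.

\bibitem{Peleg87} D.~Peleg. Concurrent dynamic logic. \emph{J.~ACM}, 34, 1987.

\bibitem{SA05} L.~Santocanale and A.~Arnold. Ambiguous classes in
  $\mu$-calculi hierarchies. \emph{Theor.\ Comput.\ Sci.}, 333, 2005.

\bibitem{SW16} M.~Skrzypczak and I.~Walukiewicz. Deciding the topological
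  complexity of B\"uchi languages. In \emph{ICALP}, 2016.

\bibitem{Skurczynski93} J.~Skurczy\'nski. The Borel hierarchy is infinite in
  the class of regular sets of trees. \emph{Theor.\ Comput.\ Sci.}, 112, 1993.

\bibitem{Vardi89} M.~Vardi. On the complexity of epistemic reasoning. In
  \emph{LICS}, 1989.

\bibitem{Wilke01} T.~Wilke. Alternating tree automata, parity games, and modal
  $\mu$-calculus. \emph{Bull.\ Belg.\ Math.\ Soc.}, 8, 2001.

\bibitem{Zielonka98} W.~Zielonka. Infinite games on finitely coloured graphs
  with applications to automata on infinite trees. \emph{Theor.\ Comput.\
  Sci.}, 200, 1998.

\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem:levels}}

We use two facts about formula graphs. First, if $X$ is free in $\theta(Y)$,
then $\theta(X)$ and $\theta(Y)$ lie on a common cycle. So the binders of
variables related by $\succ$ lie in the same strongly connected component.

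Second, let $X$ be the outermost variable visited infinitely often on an
infinite path. Then
\begin{equation}\label{eq:top}
  X\succ Y\quad\text{for every $Y\neq X$ such that $\theta(Y)$ is visited
  infinitely often.}
\end{equation}
Indeed, the path eventually stays within $\theta(X)$, so $\theta(Y)$ is a
proper subformula of $\theta(X)$, which the path leaves infinitely often. Hence
some $Y'$ that is free in $\theta(Y)$ is visited infinitely often. Then
$Y'\succ Y$, and we conclude by induction on the depth of $\theta(Y)$.

\medskip\noindent(1) Let $\K=\Pi_d$ and $b=\max J_d^\nu$. Proceeding from outer
to inner binders, let $\Omega(Y)$ be the greatest integer that is at most~$b$,
is at most $\Omega(X)$ for all $X\succ Y$, and is even iff $Y$ is a
$\nu$-variable.

We claim that if $\Omega(Y)=b-j$ with $j\geq1$, then some alternating chain of
length $j$ begins with a $\mu$-variable and ends in~$Y$. For $j=1$, the chain
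consists of $Y$ alone. For $j\geq2$, there is $X\succ Y$ such that $\Omega(X)$
is $b-j$ or $b-j+1$. Take the chain for $X$ given by induction. In the first
case, replace $X$ with~$Y$; in the second, append~$Y$.

By the claim, all values lie in $J_d^\nu$. We colour occurrences of $Y$ by
$\Omega(Y)$, and all other subformulae by $\min J_d^\nu$. This colouring is
correct by~\eqref{eq:top}. The case $\K=\Sigma_d$ is dual.

For $\K=\AD_d$, we treat each strongly connected component that contains a
cycle separately, and give colour $0$ to all remaining subformulae. Apply
\eqref{eq:top} to a path that visits the whole component infinitely often. This
yields a variable $X$ such that $X\succ Y$ for all other variables $Y$ bound in
the component. If $X$ is a $\nu$-variable, then no alternating chain of length
$d$ in the component begins with a $\mu$-variable, since we could prepend $X$
to it. So the above procedure colours the component within $J_d^\nu$. Dually,
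if $X$ is a $\mu$-variable, then the component can be coloured within
$J_d^\mu$. Every infinite path eventually stays in one component, so the
colouring is as required.

\medskip\noindent(2) For a path $\xi=m_0\dots m_t$ in the dependency graph,
write $c(\xi)=c(m_t)$, and define $\chi_\xi$ as follows. If there is $s<t$ such
that $m_s=m_t$ and $c(m_s)$ is maximal among $c(m_s),\dots,c(m_t)$, then
$\chi_\xi$ is the variable $Y_{m_0\dots m_s}$, for the least such~$s$.
Otherwise,
\[
  \chi_\xi=\eta Y_\xi.\,\Phi_{m_t}[\chi_{\xi m}/X_m]_m,
\]
where $\eta=\nu$ if $c(\xi)$ is even, and $\eta=\mu$ otherwise. Every infinite
path has a prefix to which the first clause applies, so the recursion
terminates by K\"onig's lemma. Let $\chi$ arise from $\chi_{m_0}$ by deleting
binders of variables that do not occur, and by renaming apart the variables in
different copies of the same $\chi_\xi$; we suppress the renaming in the
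notation. By construction, we have the following property.
\begin{quote}
  $(*)$ If $\xi$ is a prefix of $\xi'$ and $Y_\xi$ occurs in $\chi_{\xi'}$
  other than in a binder, then $c(\xi)\geq c(\xi')$, and the endpoints of $\xi$
  and $\xi'$ lie on a common cycle of the dependency graph.
\end{quote}

The evaluation games of $\chi$ and of the system have the same moves, up to
passing through binders and variables. Consider an infinite play, and let
$Y_\xi$ be the outermost variable visited infinitely often. The corresponding
play of the system sees $c(\xi)$ infinitely often. Any colour that it sees
infinitely often is $c(\xi')$ for some copy of $\chi_{\xi'}$ that is entered
infinitely often. For some prefix $\xi''$ of~$\xi'$, an occurrence of
$Y_{\xi''}$ in this copy is then visited infinitely often. By $(*)$
and~\eqref{eq:top}, we have $c(\xi')\leq c(\xi'')\leq c(\xi)$. So both plays
have the same winner, and $\chi$ is equivalent to the system.

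By $(*)$, the colours along an alternating chain of $\chi$ strictly decrease,
and all of them occur in one reachable strongly connected component of the
dependency graph that contains a cycle. Some path from $m_0$ visits this whole
component infinitely often. Hence its colours lie in $J_d^\nu$ if $\K=\Pi_d$,
in $J_d^\mu$ if $\K=\Sigma_d$, and in one of the two if $\K=\AD_d$. So the
chain has length at most~$d$. If it has length~$d$, then it begins with the
maximum of the interval, hence with a $\nu$-variable for $\K=\Pi_d$ and with a
$\mu$-variable for $\K=\Sigma_d$. Thus $\chi\in\K$. \qed

\end{document}
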